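\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\sm}{\setminus}
\newcommand{\cyc}[3]{\langle #1,\,#2,\,#3\rangle}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) \emph{#2}\par\smallskip\noindent\ignorespaces}

\title{Short proofs for excluding cycles with two or three chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aboulker and Bousquet proved that a graph $G$ is $6$-colorable if none of its cycles has exactly two chords, and $\max(96,\omega(G)+1)$-colorable if none has exactly three. We give short, self-contained proofs of both theorems, with $90$ in place of $96$. The two proofs are independent of each other, and neither uses the structure theorem for graphs with no cycle with a unique chord.
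\end{abstract}

\section{Introduction}

We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. Following Gy\'arf\'as~\cite{Gy}, a hereditary class is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$; see~\cite{SS} for a survey. In this paper a \emph{$k$-cycle} is a cycle, of any length, with exactly $k$ chords, and $\C_k$ is the class of graphs with no $k$-cycle.

Trotignon and Vu\v{s}kovi\'c~\cite{TV} found a structure theorem for $\C_1$ and deduced that $\chi\le\max(3,\omega)$ in this class. Aboulker and Bousquet~\cite{AB} proved that $\chi\le 6$ in a class containing $\C_2$, and that $\chi\le\max(96,\omega+1)$ in $\C_3$. They conjectured that every $\C_k$ is $\chi$-bounded. Lee, Letzter and Pokrovskiy~\cite{LLP} confirmed this for large $k$ and for $k=\ell(\ell-2)$ with $\ell\ge3$. This covers $k=3$, but their argument uses theorems of K\"uhn--Osthus and Thomas--Wollan and does not give the bound above.

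The proofs in~\cite{AB} form a chain. The two-chord theorem combines the result of~\cite{TV} with a decomposition around complete tripartite graphs. The three-chord theorem is reduced to the two-chord theorem by passing three more times to a distance level. This requires a separate analysis of the attachments to each of four configurations (V-cycles, X-cycles, dragonflies and butterflies).

We prove both results directly (Theorems~\ref{two} and~\ref{three}).

For two chords, we show that a vertex has at most one neighbor on any chordless odd cycle of the next level. It follows that every block of a level is bipartite or an odd cycle, so neither~\cite{TV} nor the decomposition is needed.

For three chords we use no levels. We look for a \emph{ladder}: two chordless paths joined by non-crossing edges, its rungs. Five consecutive rungs give a cycle with exactly three chords. We color the graph greedily along a spanning tree whose root paths are chordless. One side of the ladder is the root path of a vertex of high color, and the other side is built by descending through the colors. A single lemma shows that few vertices must be avoided at each step.

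\medskip

Several ingredients are borrowed. From~\cite{AB} we take the setting of Section~\ref{sec2} (levels, fathers, V-cycles and X-cycles), several of the small cycles used in Case~2 of Lemma~\ref{blocks}, and the analysis of a maximum clique in the last part of Section~\ref{general}. Controlling the holes of a level is also the strategy of Le~\cite{Le} for graphs with no induced subdivision of $K_4$. The spanning tree comes from the path argument of Gy\'arf\'as~\cite{Gy}, and is a variant of the Gy\'arf\'as decomposition of~\cite{OPS}. Finding a path by descending through colors is the idea behind the Gallai--Roy theorem.

Section~\ref{notation} fixes notation and Section~\ref{prelim} describes the levels and the tree. Sections~\ref{sec2} and~\ref{sec3} treat two and three chords respectively.

\section{Terminology and notation}\label{notation}

Graphs are finite and simple. We denote by $d_A(x)$ the number of neighbors of $x$ in $A$, and by $N(A)$ the set of vertices outside $A$ with a neighbor in $A$. Two disjoint sets are \emph{complete} (resp.\ \emph{anticomplete}) to each other if all (resp.\ none) of the possible edges between them are present. A \emph{clique cutset} is a clique whose removal leaves a disconnected graph.

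A \emph{chord} of a path or cycle is an edge that joins two of its vertices and is not one of its edges. A \emph{hole} is a chordless cycle of length at least $4$. If $u,v$ lie on a path $P$, then $uPv$ is the subpath from $u$ to $v$.

A $2$-cycle is a \emph{V-cycle} if its chords share an end, and an \emph{X-cycle} if their four ends are distinct and alternate around the cycle. For instance $K_4$ is an X-cycle, while $K_{3,3}$ is a $3$-cycle.

\section{Preliminaries}\label{prelim}

Let $G$ be a connected graph with a fixed vertex, its \emph{root}. The \emph{level} $V_k$ is the set of vertices at distance $k$ from the root. If every level is $3$-colorable then $\chi(G)\le6$: use one palette for the even levels and another for the odd levels.

Fix $k\ge1$. We call the vertices of $V_{k-1}$ \emph{fathers}, and a \emph{father of} $v\in V_k$ is a father adjacent to $v$. Let $P$ be a path of $G[V_k]$, and let $x\neq y$ be fathers of its first and last vertex respectively. Take a shortest path $Q$ from $y$ to $x$ with interior in $V_0\cup\dots\cup V_{k-2}$; it may be a single edge. We denote the cycle $xPyQx$ by $\cyc xPy$. Its chords are those of $P$, together with the edges between $\{x,y\}$ and $P$ other than the two that it uses.

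For three chords we use a spanning tree instead. In a rooted tree, the \emph{root path} of $v$ is the path from the root to $v$, and the \emph{depth} of $v$ is the length of this path.

\begin{lemma}\label{tree}
A connected graph $G$ with root $r$ has a spanning tree such that:
\begin{itemize}
\item[(a)] every root path is chordless in $G$;
\item[(b)] if $uw\in E(G)$, $w\ne r$, and the depth of $w$ is at most that of $u$, then the parent of $w$ is a proper ancestor of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Make all neighbors of $r$ children of $r$. For each component $D$ of $G\sm(\{r\}\cup N(r))$, choose $r_D\in N(r)$ with a neighbor in $D$, and attach the tree given by induction for $G[D\cup\{r_D\}]$ with root $r_D$. Then (a) holds because $r$ has no neighbor in $D$. In (b), either the parent of $w$ is $r$, or $u$ and $w$ lie in the same $D$ and induction applies.
\end{proof}

\section{Graphs with no cycle with exactly two chords}\label{sec2}

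As in~\cite{AB}, it is enough to exclude two kinds of $2$-cycles.

\begin{theorem}\label{two}
A graph with no V-cycle and no X-cycle is $6$-colorable.
\end{theorem}

Throughout this section, $G$ is a connected graph with no V-cycle and no X-cycle, and $H=G[V_k]$ for some $k\ge1$. In particular $G$ has no $K_4$.

A vertex with four neighbors on a chordless path yields a V-cycle. Hence a vertex has at most three neighbors on a hole of length at least $5$. Moreover,
\begin{equation}\tag{$*$}
\text{if $x$ has exactly three neighbors on a hole, no two of them are adjacent.}
\end{equation}
Indeed, if the neighbors are $p,q,r$ and $pq$ is an edge, then replacing $pq$ by $pxq$ gives an X-cycle with chords $pq$ and $xr$.

\begin{lemma}\label{rules}
Let $x$ and $y$ be distinct fathers.
\begin{itemize}
\item[(a)] Let $P$ be a chordless path of $H$ from a neighbor of $x$ to a neighbor of $y$, with $d_P(x)+d_P(y)=4$. Then $P$ meets first two neighbors of $x$ and then two neighbors of $y$, and these four vertices are distinct.
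\item[(b)] If $x$ and $y$ are fathers of the two ends of an edge of a chordless cycle $C$ of $H$, then $(d_C(x),d_C(y))\neq(2,1)$.
\item[(c)] If $C$ is a hole of $H$ and $d_C(x)=d_C(y)=2$, then the neighborhoods of $x$ and $y$ in $C$ are equal or disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The cycle $\cyc xPy$ has exactly two chords. They neither share an end nor cross, which forces the stated order.

(b) Otherwise, deleting the edge from $C$ gives a path $P$ such that $\cyc xPy$ has two chords: the deleted edge and an edge at $x$. These share an end or cross.

(c) Otherwise the neighbors of $x$ and $y$ cut $C$ into three arcs. One arc has length at least $2$, and deleting its interior leaves a path that contradicts (a).
\end{proof}

\begin{lemma}\label{odd}
A father has at most one neighbor on any chordless odd cycle $C$ of $H$.
\end{lemma}

\begin{proof}
First let $C$ be a triangle $abc$, and suppose that a father $x$ is adjacent to $a$ and $b$, hence not to $c$. By Lemma~\ref{rules}(b), a father $y$ of $c$ has a second neighbor in $C$, say $b$, and then $y$ is not adjacent to $a$. If $xy$ is not an edge, $b$ has four neighbors on the chordless path $xacy$. If it is, close $xaby$ by a shortest path with non-empty interior in $V_0\cup\dots\cup V_{k-2}$. This gives a V-cycle with chords $xb$ and $xy$. So we may assume that $C$ is a hole.

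\claim{1}{No father has three neighbors on $C$.}
Suppose that $x$ has neighbors $p,q,r$. They cut $C$ into three arcs, each of length at least $2$ by $(*)$. As $C$ is odd, we may assume that the arc from $p$ to $q$ has length at least $3$. Let $v$ be the neighbor of $p$ on this arc, and let $y$ be a father of $v$. Mark the vertices of $C$ adjacent to $x$ or $y$. Call a marked vertex \emph{double} if it is adjacent to both, and \emph{single} otherwise. At least four vertices are marked, so every subpath of $C$ with at most three marked vertices is chordless.

By Lemma~\ref{rules}(a), the first marked vertex after a double one is single, and the second is double. So if a double vertex exists, double and single vertices alternate around $C$. As $v$ is single, $y$ then has three neighbors on $C$, including $p$ and $v$, contrary to $(*)$. Hence there is no double vertex.

If all neighbors of $y$ on $C$ lie in one arc, the subpath from $v$ through $p$ and $r$ to $q$ contradicts Lemma~\ref{rules}(a). Otherwise, as $d_C(y)\le3$, some arc contains exactly one neighbor of $y$ and another arc contains at least one. Traverse the first arc and continue along the second up to the first neighbor of $y$. This chordless path meets neighbors of $x,y,x,y$ in this order, again contradicting Lemma~\ref{rules}(a). This proves~(1).

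\medskip

Now suppose that some father has two neighbors on $C$. Applying (1) and Lemma~\ref{rules}(b) around $C$, we see that every vertex of $C$ has a father with exactly two neighbors on $C$. By Lemma~\ref{rules}(c) these pairs partition $V(C)$. This is impossible, since $C$ is odd.
\end{proof}

\begin{lemma}\label{blocks}
Every block of $H$ is bipartite or is a chordless odd cycle.
\end{lemma}

\begin{proof}
Suppose that a block $B$ is neither, and let $C$ be a shortest odd cycle of $B$. It is chordless. No vertex of $B\sm C$ has three or more neighbors on $C$. Indeed, if $C$ is a triangle this would give a $K_4$. Otherwise $B$ is triangle-free, and an odd arc between consecutive neighbors would give a shorter odd cycle.

Since $B$ is $2$-connected, it has a path $P$ with distinct ends $s,s'$ in $C$ and non-empty interior $I$ outside $C$. Choose $P$ shortest. Either $I$ is a single vertex, or every vertex of $B\sm C$ has at most one neighbor in $C$. In both cases $I$ is a chordless path, and the only edges between $I$ and $C$ are the two end edges of $P$.

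\medskip\noindent\textbf{Case 1:} $ss'$ is not an edge.

Let $P_1,P_2$ be the two arcs of $C$ between $s$ and $s'$, named so that the hole $P\cup P_1$ is odd. Let $a$ be the neighbor of $s$ on $P_1$ and $b$ the neighbor of $s'$ on $P_2$, with fathers $x$ and $y$ respectively. Apply Lemma~\ref{odd} to $C$ and to $P\cup P_1$. It shows that a father of a vertex of $P_1$ has only one neighbor in $C\cup P$, and that $y$ has one neighbor in $C$ and at most one in $I$. By Lemma~\ref{rules}(b) for the edge $bs'$ of the hole $P\cup P_2$, in fact $y$ has no neighbor in $I$. So $\cyc y{bP_2sPs'P_1a}x$ is an X-cycle with chords $bs'$ and $sa$.

\medskip\noindent\textbf{Case 2:} $ss'$ is an edge.

Let $A$ be the path obtained from $C$ by deleting the edge $ss'$, and let $a$ be the neighbor of $s'$ on $A$. Let $D$ be the chordless cycle $sPs's$. Let $x,y,y'$ be fathers of $a,s,s'$ respectively. Each has only one neighbor on $C$, by Lemma~\ref{odd}.

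\claim{1}{Each of $y,y'$ has at most one neighbor in $I$.}
By symmetry, suppose that $y$ has more. Let $r_1,r_2$ be the first and the last, starting from $s$. They are not adjacent, by $(*)$ applied to $D$. So $sPr_1yr_2Ps'As$ is a V-cycle with chords $ss'$ and $sy$. This proves~(1).

\claim{2}{Neither $y$ nor $y'$ has a neighbor in $I$.}
Suppose otherwise. Then $D$ is a hole by Lemma~\ref{odd}. By (1) and Lemma~\ref{rules}(b,c), $y$ and $y'$ have distinct neighbors $r$ and $r'$ in $I$, respectively. If the order on $P$ is $s,r,r',s'$, then $\cyc y{sAs'Pr'}{y'}$ is a V-cycle with chords $ss'$ and $y's'$. So the neighbors of $y$ and $y'$ alternate on $D$. Each of the four arcs between them is an edge, since otherwise deleting its interior contradicts Lemma~\ref{rules}(a). Thus $D=sr'rs's$. Now $x$ is not adjacent to exactly one of $r,r'$ by Lemma~\ref{rules}(b), nor to both by Lemma~\ref{rules}(c). So $\cyc x{aAss'r}y$ is an X-cycle with chords $as'$ and $sy$. This proves~(2).

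\medskip

If $x$ has no neighbor in $I$, then $\cyc x{aAsPs'}{y'}$ is a V-cycle with chords $as'$ and $ss'$. So let $r$ be the neighbor of $x$ in $I$ closest to $s'$ along $P$. If $rs$ is not an edge, then $\cyc y{sAs'Pr}x$ is an X-cycle with chords $ss'$ and $ax$. If it is, then $xaAss'Prx$ is an X-cycle with chords $as'$ and $sr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
We may assume that the graph is connected. By Lemma~\ref{blocks}, every block of every level is $3$-colorable. Hence so is every level, and six colors suffice.
\end{proof}

\section{Graphs with no cycle with exactly three chords}\label{sec3}

Call a graph \emph{tame} if it has no $K_4$ and each of its edges lies in at most two triangles. We prove the following two theorems in Sections~\ref{tamesec} and~\ref{general} respectively.

\begin{theorem}\label{tame}
Every tame graph in $\C_3$ is $90$-colorable.
\end{theorem}

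\begin{theorem}\label{three}
Every graph $G\in\C_3$ satisfies $\chi(G)\le\max(90,\omega(G)+1)$.
\end{theorem}

\subsection{Tame graphs: proof of Theorem~\ref{tame}}\label{tamesec}

The next lemma bounds the number of vertices that would spoil a ladder.

\begin{lemma}\label{few}
Let $G\in\C_3$ be tame. Let $z$ be a vertex and $L,R$ chordless paths, all three pairwise anticomplete. Then at most $20$ neighbors of $z$ have a neighbor in both $L$ and $R$, and at most $10$ do if $R$ is a single vertex.
\end{lemma}

\begin{proof}
The graph $G[N(z)]$ is triangle-free and has maximum degree at most $2$, so any $n$ of its vertices include a stable set of size at least $2n/5$. Let $W\subseteq N(z)$ be a non-empty stable set whose vertices all have neighbors in both $L$ and $R$. It suffices to show that $|W|\le8$, and that $|W|\le4$ if $R$ is a single vertex. By shortening the paths, we may assume that each end of $L$ is the only neighbor in $L$ of some vertex of $W$, and likewise for $R$.

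Given a triple $T\subseteq W$ and distinct $a,b\in T$, an \emph{$ab$-link} is a subpath of $L$ or $R$, possibly a single vertex, between a neighbor of $a$ and a neighbor of $b$. Its \emph{weight} is the number of edges between it and $T$.

\claim{1}{A link in $L$ and a link in $R$ for two different pairs of $T$ cannot have total weight $6$.}
If $I\subseteq L$ is an $ab$-link and $J\subseteq R$ is a $bc$-link, the number of chords of $zaIbJcz$ is their total weight minus $3$. This proves~(1).

\claim{2}{If no vertex of $R$ is complete to $T$, then $R$ has a link of weight $2$ and a link of weight $3$ or $4$.}
Take a minimal subpath $J$ of $R$ containing a neighbor of each vertex of $T$. Its ends are distinct, and we can write $T=\{a,b,c\}$ so that the first vertex is the only neighbor of $a$ in $J$ and the last is the only neighbor of $c$. By symmetry, $b$ has a neighbor in $J$ other than the last vertex. The part of $J$ up to the first neighbor of $b$ has weight $2$. If $d_J(b)\le2$ then $J$ has weight $3$ or $4$. Otherwise the part up to the second neighbor of $b$ has weight $3$. This proves~(2).

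\claim{3}{If $b\in W$ and $d_L(b)\ge2$, then $b$ is adjacent to both ends of $L$.}
Suppose that $b$ is not adjacent to the last vertex of $L$. Choose $a,c\in W$ whose only neighbors in $L$ are its first and its last vertex respectively, and put $T=\{a,b,c\}$. Walking from the first vertex to the first two neighbors of $b$ gives $ab$-links of weights $2$ and $3$. Walking back from the last vertex to the last two neighbors of $b$ gives a $bc$-link of weight $2$ and a longer $bc$-link $I$. Either $I$ has weight $3$, or $I=L$, in which case $I$ has weight $4$ and is also an $ac$-link.

By (1), $R$ has no link of weight $4$, and no $ac$-link or $bc$-link of weight $3$. In particular no vertex of $R$ is complete to $T$. So by (2), $R$ has an $ab$-link of weight $3$ and a link of weight $2$. One of these, together with $I$, contradicts~(1). This proves~(3).

\medskip

Hence at most two vertices of $W$ have more than one neighbor in $L$. Indeed three of them, with $z$ and the ends of $L$, would induce $K_{3,3}$ or give an edge in three triangles. The same holds for $R$. Delete these at most four vertices from $W$ (at most two if $R$ is a single vertex), and call the remaining set $W'$.

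For a triple $T\subseteq W'$, the minimal subpath of $L$ containing the neighbors of $T$ is a link of weight $3$. If two of these neighbors coincide, it is a link for at least two pairs. The same holds in $R$. So by (1), the three neighbors are distinct on each path, and the same vertex of $T$ has the middle neighbor on both. In particular $|W'|\le2$ if $R$ is a single vertex, as required.

It remains to show that $|W'|\le4$. Otherwise there are $w_1,\dots,w_5\in W'$ whose neighbors $\ell_1,\dots,\ell_5$ and $r_1,\dots,r_5$ occur in this order along $L$ and $R$ respectively. Consider the path
\[
P=w_1\,\ell_1L\ell_2\,w_2\,r_2Rr_3\,w_3\,\ell_3L\ell_4\,w_4\,r_4Rr_5\,w_5 .
\]
Its only possible chords are $\ell_2\ell_3$ and $r_3r_4$. If the first is present, $zw_1Pw_4z$ is a $3$-cycle. If the second is present, $zw_2Pw_5z$ is a $3$-cycle. If neither is, $zw_1Pw_5z$ is a $3$-cycle.
\end{proof}

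\begin{proof}[Proof of Theorem~\ref{tame}]
Let $G\in\C_3$ be tame and connected, and take a tree as in Lemma~\ref{tree}. Order the vertices by non-decreasing depth. In this order, give each vertex $u$ the least positive color $c(u)$ not used on an earlier neighbor. Then $u$ has an earlier neighbor of every color smaller than $c(u)$.

Suppose that $c(v)\ge91$ for some $v$. Let $S$ be the root path of $v$, directed towards $v$. A \emph{ladder} is a chordless path $z_1\dots z_i$ of $G\sm S$ such that
\begin{itemize}
\item $z_1$ is an earlier neighbor of $v$, and each $z_{j+1}$ is earlier than $z_j$;
\item $z_{j+1}$ has no neighbor on $S$ after the parent $p_j$ of $z_j$.
\end{itemize}
The second condition makes sense: by the first condition and Lemma~\ref{tree}(b), every $p_j$ lies on $S\sm\{v\}$, and $p_{j+1}$ is at or before $p_j$. By Lemma~\ref{tree}(a), $p_j$ is the first neighbor of $z_j$ on $S$. The \emph{rungs} are the edges between the ladder and $S$. Put $d_j=d_S(z_j)$, so that $d_1\ge2$ and $d_j\ge1$ for all $j$.

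\claim{1}{Every ladder satisfies $d_1+\dots+d_i\le4$. In particular $i\le3$.}
List the rungs at $z_1$, then those at $z_2$, and so on, each time from $v$ towards the root. The first rung is $z_1v$, and along the list the ends on $S$ never move back towards $v$. Suppose that there is a fifth rung $z_js$. Then the chords of the cycle $vz_1\dots z_jsSv$ are exactly the second, third and fourth rungs. This proves~(1).

\claim{2}{Given a ladder $z_1\dots z_i$, all but at most $b_i$ of the earlier neighbors of $z_i$ extend it to a longer ladder, where $b_1=22d_1-19$, $b_2=22d_2+3$ and $b_3=22d_3+13$.}
Discard $p_i$. Discard also every neighbor of $z_i$ that forms a triangle with a rung at $z_i$ or, if $i\ge2$, with the edge $z_iz_{i-1}$. As $G$ is tame, we discard at most $2d_i+1$ vertices if $i=1$, and at most $2d_i+3$ otherwise. By depth, an earlier neighbor of $z_i$ on $S$ is $p_i$ or its successor, so it has been discarded.

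Let $w$ be an earlier neighbor of $z_i$ that remains. It is not adjacent to $p_i$. So by Lemma~\ref{tree}(b), its parent lies in the subpath $L$ of $S$ strictly before $p_i$. If $w$ does not extend the ladder, then one of the following holds.
\begin{itemize}
\item The vertex $w$ has a neighbor in a component $R$ of $S\sm N(z_i)$ after $p_i$. There are at most $d_i$ such components, and at most $d_1-1$ if $i=1$ because $z_1v$ is an edge. By Lemma~\ref{few}, each accounts for at most $20$ vertices $w$.
\item We have $i=3$ and $w$ is adjacent to $z_1$. By Lemma~\ref{few} with $R=\{z_1\}$, this accounts for at most $10$ vertices $w$.
\end{itemize}
Adding these numbers proves~(2).

\medskip

The vertex $v$ has earlier neighbors of colors $89$ and $90$, and only one neighbor on $S$. So there is a ladder $z_1$ with $c(z_1)\ge89$. By (2), a ladder $z_1\dots z_i$ extends by a vertex of color at least $c(z_i)-(b_i+1)$, provided that this number is positive. By (1), for $i=1,2,3$ we have
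\[
\sum_{j=1}^i(b_j+1)\le22(d_1+\dots+d_i)\le88 .
\]
So we can extend three times. The resulting ladder has four vertices, contrary to~(1).
\end{proof}

\subsection{Arbitrary graphs: proof of Theorem~\ref{three}}\label{general}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible, and put $\omega=\omega(G)$. Every proper induced subgraph of $G$ is $\max(90,\omega+1)$-colorable. So $G$ is connected, has no clique cutset, has minimum degree at least $\omega+1$, and has no two vertices with the same neighborhood. We show that $G$ is tame, which contradicts Theorem~\ref{tame}.

\claim{1}{No edge has three pairwise non-adjacent common neighbors.}
Suppose otherwise. Choose a clique $K$ and a stable set $W$, complete to each other, with $|K|\ge2$, $|W|\ge3$ and $K\cup W$ maximal. Let $M$ be the set of vertices outside $K$ that are complete to $W$, and let $U=V(G)\sm(K\cup W\cup M)$. Then $U\neq\emptyset$, as the vertices of $W$ have distinct neighborhoods. Below, $x,y,k$ denote distinct vertices of $K$, and $w,w',w''$ distinct vertices of $W$.

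By maximality, each $m\in M$ has a non-neighbor $k$. If it also had a neighbor $x$, then $xmwkw'x$ would be a $3$-cycle. So $M$ is anticomplete to $K$. Since $G$ has no induced $K_{3,3}$, it follows that $M$ is a clique.

No vertex $u\in U$ has two neighbors $x,y$ in $K$. Indeed, if $u$ has a neighbor $w$, then it has a non-neighbor $w'$, and $xuwyw'x$ is a $3$-cycle. If $u$ is anticomplete to $W$, then by maximality it has a non-neighbor $k$, and $xwkyux$ is a $3$-cycle.

Let $D$ be a component of $G[U]$. Suppose first that $N(D)$ contains two vertices of $W$. Among all paths between two vertices of $W$ with interior in $D$, let $P$ be shortest, with ends $w,w'$. Some $w''$ has no neighbor on $P$. This follows from $D\cap M=\emptyset$ if $P$ has length $2$, and from minimality otherwise. Fix $x,y$, and consider the interior vertices of $P$ adjacent to $x$ or $y$; none is adjacent to both.
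\begin{itemize}
\item If there is none, $xwPw'yw''x$ is a $3$-cycle.
\item If there is exactly one, $xwPw'yx$ is a $3$-cycle.
\item Otherwise let $u$ be the second one starting from $w$, adjacent to $y$ say. Then $xwPuyw''x$ is a $3$-cycle.
\end{itemize}

So $N(D)$ contains at most one vertex of $W$, and we can choose $w,w'$ anticomplete to $D$. The cutset $N(D)$ is not a clique, so it meets both $M$ and $K$. Let $P$ be a shortest path from $M$ to $K$ with interior in $D$, say from $m$ to $x$. Any other vertex $y$ of $K$ has no neighbor in the interior of $P$. Hence $mPxwyw'm$ is a $3$-cycle, with chords $xy$, $xw'$ and $mw$. This proves~(1).

\claim{2}{$\omega\le3$.}
Suppose that $K$ is a clique of size $\omega\ge4$. If a vertex $u\notin K$ had two neighbors $a,d$ and two non-neighbors $b,c$ in $K$, then $uabcdu$ would be a $3$-cycle. So each $u\in N(K)$ has either a unique neighbor in $K$ ($u$ is \emph{thin}) or a unique non-neighbor in $K$ ($u$ is \emph{thick}). Denote this vertex of $K$ by $f(u)$.

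Let $P$ be a chordless path of $G\sm K$ between distinct vertices $u,v\in N(K)$, with interior disjoint from $N(K)$. In each of the following cases we find a $3$-cycle.
\begin{itemize}
\item Both $u$ and $v$ are thick. Take a triangle $abc$ of $K$ containing $f(u)$ and $f(v)$, named so that $ua$ and $vc$ are edges. Then $uabcvPu$ is a $3$-cycle.
\item The vertex $u$ is thin, $v$ is thick, and $a=f(u)\ne f(v)$. Take two neighbors $b,c$ of $v$ in $K\sm\{a\}$. Then $uabcvPu$ is a $3$-cycle.
\item Both are thin, and $a=f(u)\neq f(v)=d$. Take two other vertices $b,c$ of $K$. Then $uabcdvPu$ is a $3$-cycle.
\end{itemize}
So thick vertices are pairwise non-adjacent, and $f(u)=f(v)$ for every such path. Since $G\sm K$ is connected, $f$ takes a single value $a$ on $N(K)$. A vertex of $K\sm\{a\}$ has degree at least $\omega+1$, so it has two neighbors $u,v$ outside $K$, and both must be thick. Then $a,u,v$ are pairwise non-adjacent and complete to $K\sm\{a\}$, contrary to (1). This proves~(2).

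\medskip

By (2), the common neighbors of an edge form a stable set, and by (1) there are at most two of them. So $G$ is tame.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB} P.~Aboulker and N.~Bousquet. Excluding cycles with a fixed number of chords. \emph{Discrete Applied Mathematics}, 180:11--24, 2015. arXiv:1304.1718.

\bibitem{Gy} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastosowania Matematyki}, 19:413--441, 1987.

\bibitem{Le} N.~K.~Le. Chromatic number of ISK4-free graphs. arXiv:1611.04279, 2016.

\bibitem{LLP} J.~Lee, S.~Letzter and A.~Pokrovskiy. Chi-boundedness of graphs containing no cycles with $k$ chords. arXiv:2208.14860, 2022.

\bibitem{OPS} P.~Ossona de Mendez, M.~Pilipczuk and S.~Siebertz. Transducing paths in graph classes with unbounded shrubdepth. arXiv:2203.16900, 2022.

\bibitem{SS} A.~Scott and P.~Seymour. A survey of $\chi$-boundedness. \emph{Journal of Graph Theory}, 95:473--504, 2020.

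\bibitem{TV} N.~Trotignon and K.~Vu\v{s}kovi\'c. A structure theorem for graphs with no cycle with a unique chord and its consequences. \emph{Journal of Graph Theory}, 63:31--67, 2010.

\end{thebibliography}

\end{document}
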